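# The Gilbert–Varshamov threshold for random quasi-group codes of fixed index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Lin proved that the Gilbert–Varshamov (GV) bound is a threshold for random quasi-abelian codes when the group is fixed and the index tends to infinity. We prove a two-sided, finite-length theorem that allows the index to stay fixed while the group grows. In particular, once the index exceeds a constant depending only on the field and the range of rates, random quasi-cyclic codes attain the GV bound for *every* circulant size, and their minimum distance lies in an explicit window of bounded width. The main tool is a stability theorem for the entropy bound on the number of low-weight words in a group code.

## 1. Introduction

Let $F$ be the field with $q$ elements, $G$ a finite group of order $m$, and $R=FG$. For a uniformly random matrix $A\in R^{k\times n}$, put
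$$C_A=\{bA:b\in R^k\}.$$
This code has index $n$ and length $N=mn$. Let $\Delta$ be its relative minimum distance, with $\Delta=\infty$ for the zero code. Write $h_q$ for the $q$-ary entropy function and $g_q=1-h_q$, both on $[0,1-1/q]$.

### Previous results

*Fixed group.* Fan and Lin [6] (see also their survey [7]) take a fixed abelian $G$, $k=[rn]$ and $n\to\infty$. They prove that $\Pr[\Delta>\delta]$ tends exponentially fast to $1$ if $r<g_q(\delta)$, and to $0$ if $r>g_q(\delta)$. For trivial $G$, Hao, Huang, Livshyts and Tikhomirov [10] determined the limiting distribution of the minimum distance.

*Fixed index.* The known results that reach the GV bound put arithmetic conditions on $G$.

- Chen, Peterson and Weldon [2] treat binary double circulant codes when $m$ is a prime with primitive root $2$. Kasami [11] obtains a slightly weaker bound for certain prime powers.
- Chepyzhov [3] treats every field and rate $k/n$, for almost all primes $m$.
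- Bazzi and Mitter [1] treat binary codes over abelian groups of odd order whose nontrivial irreducible modules have dimension growing faster than $\log m$. See [7] for the $q$-ary version.
- Gaborit and Zémor [9] beat the finite GV bound by a factor linear in the length when $m$ is a power of a special prime. They suspect that the same holds for most $m$. For linear codes without symmetry, Yuan and Zhu [14] recently obtained this factor for all fields and rates.

Li, Liu, Xing, Yao and Yuan [12] give concrete distance bounds for quasi-abelian codes over large prime fields. That regime differs from ours, in which $q$ is fixed.

To my knowledge, no fixed index was known to give the GV bound for all circulant sizes. Nor do I know a previous matching upper bound on $\Delta$ at fixed index.

### New results

All ideals and submodules below are right ideals and right submodules. The distance between two subspaces is
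$$\partial(U,V)=\dim U+\dim V-2\dim(U\cap V).$$
Let $\beta(G)$ be the least real $\beta\ge1$ such that, for every $j\geq 1$, at most $q^{\beta j}$ submodules of $R^2$ lie at distance $j$ from any given submodule. It is finite for every $G$. Lemma 4 shows that:

- $\beta(G)\le5$ for every cyclic group;
- $\beta(G)\le t+4$ if $G$ is abelian with $t$ generators and its Sylow subgroup for the characteristic of $F$ is cyclic;
- $\beta(G)\le\log_q m+4$ for every group of order coprime to $q$.

Given $\delta$, put
$$\gamma=\frac kn-g_q(\delta),\qquad \lambda_L=\frac{q^{\gamma nL}}{L\sqrt{nL}}.$$

**Theorem 1.** Fix $q$ and a compact interval $K\subset(0,1-1/q)$. There are $c,C>0$, depending only on $q$ and $K$, with the following property. For every finite group $G$, every $n\ge C\beta(G)$, and all $k$ and $\delta\in K$ with $|\gamma|\le c$,
$$\Pr[\dim C_A<km\ \text{ or }\ \Delta\le\delta]\le C\sum_{(H,\chi)}\lambda_{[G:H]},\tag{a}$$
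$$\Pr[\Delta>\delta]\le \frac{C}{\lambda_m}+Ce^{-c(n+\sqrt N)}.\tag{b}$$
The sum is over all subgroups $H\le G$ and homomorphisms $\chi:H\to F^*$.

Values of $\delta$ further from the threshold are covered by monotonicity in $\delta$.

**Corollary 2 (every circulant size).** Fix $q$ and $\varepsilon>0$. There are $n_0,c,C>0$ such that the following hold whenever $n\ge n_0$, $\varepsilon\le k/n\le1-\varepsilon$, and $G$ is cyclic of any order $m$. Put
$$\delta_*=g_q^{-1}(k/n),\qquad w_*=\delta_*N+\frac{\ln(m\sqrt N)}{\ln\big((q-1)(1-\delta_*)/\delta_*\big)}.$$

1. With probability at least $1-Cn^{-1/2}$, the code $C_A$ has rate $k/n$ and $\Delta>\delta_*$.
2. For each fixed $\eta>0$, $\Pr[\Delta>\delta_*+\eta]\to0$ as $N\to\infty$, even if $n$ is fixed.
3. For all $u\ge0$, $\Pr\big[|N\Delta-w_*|>u\big]\le C(e^{-cu}+n^{-1/4})$.
4. Some $C_A$ has $|C_A|=q^{km}\ge c\,m\,q^N/\mathrm{Vol}(N\Delta-1)$, where $\mathrm{Vol}(w)$ is the size of a Hamming ball of radius $w$ in $F^N$.

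For fixed $n$, part 4 is a linear-factor improvement as in [9], now for every $m$.

**Corollary 3 (other groups).**

1. The Fan–Lin theorem, including exponential convergence, holds for every sequence of finite groups $G_n$, abelian or not, with $\beta(G_n)=o(n)$.
2. With $\varepsilon,n_0,\delta_*$ as above, fix $t\geq1$, $n\ge n_0t$, $k/n\in[\varepsilon,1-\varepsilon]$ and $\eta>0$. Let $G$ run through $t$-generated abelian groups such that the least prime factor of $m$ tends to infinity. Then $\Pr[|\Delta-\delta_*|>\eta]\le Cn^{-1/2}+o(1)$.

The main theorem of [6] is the case of a constant abelian sequence in Corollary 3(1). Section 6 shows that the order $n^{-1/2}$ in Corollary 2(1) is optimal for every $m$. It also shows that $o(n)$ in Corollary 3(1) cannot be replaced by $\alpha n$ for any $\alpha>0$.

I have not computed $n_0$, and the results do not cover small indices such as $n=2$.

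### Method

An ideal of dimension $d$ has at most $q^{dh_q(\delta)}$ words of relative weight at most $\delta$. This *balanced-code bound* is due to Massey, Piret and Shparlinski for $q=2$, and to Fan and Lin in general (see [1, 6]). At fixed index, summing it over all ideals is too wasteful, because there can be exponentially many ideals of dimension $d$.

We show that the bound improves exponentially in the distance from the ideal to a short list of repetition codes. The same holds for submodules of $R^2$, which control the second moment. We also use the orbit counting of Gaborit and Zémor, Marton's coupling, and an argument in the style of Friedgut, Kalai and Naor [8].

## 2. Preliminaries

Constants $c,C,c_1,\dots$ are positive and depend only on $q$ and $K$. The values of $c$ and $C$ may change from line to line. Hamming weight is denoted $\mathrm{wt}$.

**Lemma 4.** Suppose that every ideal of $R$ is principal, and that for each $j$ there are at most $q^{tj}$ simple modules of dimension $j$. Then $\beta(G)\le t+4$. In particular, the three bounds in Section 1 hold.

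*Proof.* A submodule of $R^2$ is an extension of an ideal by an ideal, so it has two generators. It therefore has at most $q^{2j}$ homomorphisms to a given simple module of dimension $j$, and at most $q^{(t+2)j}$ maximal submodules of codimension $j$.

Counting chains of maximal submodules, it has at most $2^jq^{(t+2)j}\le q^{(t+3)j}$ submodules of codimension $j$. Orthogonal complements give the same bound for submodules of $R^2$ containing it with codimension $j$. A submodule at distance $j$ is reached by going down and then up, so there are at most $(j+1)q^{(t+3)j}\le q^{(t+4)j}$ of them.

If $\gcd(m,q)=1$, then $R$ is semisimple and has at most $m$ simple modules. If $G$ is abelian with cyclic Sylow $p$-subgroup, where $p=\operatorname{char}F$, then $R$ is a product of rings $E[x]/(x^{p^a})$ with $E$ a field. In both cases all ideals are principal. Finally, for abelian $G$ a simple module of dimension $j$ comes from a homomorphism $G\to\mathbb F_{q^j}^*$. There are at most $q^{tj}$ of these if $G$ has $t$ generators. ∎

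For $\delta\in K$, let $\mu$ be the distribution on $F$ with $\mu(0)=1-\delta$ and $\mu(a)=\delta/(q-1)$ for $a\ne0$. Put
$$h=h_q(\delta)\ln q,\qquad z=\frac{\delta}{(q-1)(1-\delta)},\qquad \rho=1-\frac{q\delta}{q-1}.$$
Then $z,\rho\in(0,1)$, and every nontrivial Fourier coefficient of $\mu$ equals $\rho$. For a word $x$ of length $l$, write
$$\mu(x)=\prod_t\mu(x_t)=(1-\delta)^lz^{\mathrm{wt}(x)}.$$
Thus $\mathrm{wt}(x)\le\delta l$ if and only if $\mu(x)\ge e^{-hl}$.

Entropy $\mathbf H$ and relative entropy $\mathbf D$ use natural logarithms. We use the chain rule, data processing, Pinsker's inequality, and superadditivity of $\mathbf D$ with respect to a product measure [4]. We also use **Marton's inequality** [13]: a random word $U\in F^d$ can be coupled with $Y\sim\mu^d$ so that
$$\mathbb E\,\mathrm{wt}(U-Y)\le\sqrt{d\,\mathbf D(U\|\mu^d)}.$$

An *information set* of a linear code $V\subseteq F^\Omega$ is a set $B\subseteq \Omega$ for which the restriction $V\to F^B$ is bijective. Call $V$ *balanced* if it has a random information set $B$ with $\Pr[t\in B]=\dim V/|\Omega|$ for every $t$.

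Every ideal is balanced: take a random translate of any information set. Powers of a balanced code are balanced. A nonzero word of a balanced code is nonzero on every information set, so its weight is at least $|\Omega|/\dim V$.

Call a submodule $\Gamma\subseteq R^2$ *subdirect* if both of its projections equal $R$. Such a $\Gamma$ is balanced. Indeed, choose one of the two blocks at random and take all its coordinates. In the other block, take a random translate of an information set of the kernel of the chosen projection.

## 3. The stability theorem

We consider two kinds of codes $V\subseteq F^\Omega$, each with a list of *models*.

- $V$ is a nonzero ideal and $\Omega=G$. The models are the ideals
$$M_{H,\chi}=\{x: x_{ag}=\chi(a)x_g\text{ for all }a\in H,\ g\in G\},$$
of dimension $[G:H]$. Distinct pairs $(H,\chi)$ give distinct ideals.
- $V\subseteq R^2$ is subdirect and $\Omega=G\sqcup G$. The models are $R^2$ and the $(q-1)m$ *graphs* $\{(x,agx):x\in R\}$, where $a\in F^*$ and $g\in G$.

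With $d=\dim V$, define
$$Z(V)=\sum_{x\in V}\mu(x)^{d/|\Omega|}.$$

**Theorem 5.** There is $c_1>0$ such that, for every $G$, every $\delta\in K$ and every $V$ of either kind, some model $M$ satisfies
$$Z(V)\le e^{-c_1\partial(V,M)}.$$

*Proof.* Put $\kappa=-\ln Z(V)$. Let $X\in V$ be random, with probabilities proportional to $\mu(x)^{d/|\Omega|}$. Its law is invariant under $G$ and under $F^*$.

Let $\ell$ be the average over $t\in\Omega$ of $\mathbb E[-\ln\mu(X_t)]$. Let $B$ be a random information set as in the definition of balance, independent of all other variables. Since $X_B$ determines $X$,
$$\mathbf H(X)=d\ell-\kappa,\qquad \mathbb E_B\,\mathbf D(X_B\|\mu^B)=\kappa.\tag{1}$$
In particular $\kappa\ge0$.

Suppose the theorem is false. Then there is a sequence of instances $(G,V,\delta)$, with $V$ not a model, along which $\kappa/\min_M\partial(V,M)\to0$. All $o(\cdot)$ notation refers to this sequence. The constant words, or $R^2$, form a model within distance $2d$ of $V$. Hence $\kappa=o(d)$. We shall find a model $M$ with $\kappa\ge c\,\partial(V,M)$, which is a contradiction.

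By (1) and superadditivity, the average of $\mathbf D(X_t\|\mu)$ over $t$ is $o(1)$. There are at most two $G$-orbits on $\Omega$, and they have equal size. So, uniformly in $t$,
$$X_t\text{ has law }\mu+o(1),\qquad \ell=h+o(1).\tag{2}$$

Fix an information set $B_*$ with $\mathbf D(X_{B_*}\|\mu^{B_*})\le\kappa$. By Marton's inequality, couple $X$ with $Y\sim\mu^{B_*}$ so that $\mathbb E\,\mathrm{wt}(X_{B_*}-Y)=o(d)$. Let $(X',Y')$ be an independent copy of $(X,Y)$, and put
$$S=X-X',\qquad T=Y-Y'.$$
Then $T\sim\nu^{B_*}$, where $\nu=\mu*\mu$. The distribution $\nu$ has the same form as $\mu$, with $\delta'=\delta(1+\rho)$ and $\rho^2$ in place of $\delta$ and $\rho$. We have $\mathbb E\,\mathrm{wt}(S_{B_*}-T)=o(d)$. By data processing, $\mathbb E_B\mathbf D(S_B\|\nu^B)\le2\kappa$.

**Step 1.** *For all but $o(|\Omega|)$ coordinates $t$, there are functions of $Y$ and of $T$ that equal $X_t$ and $S_t$, respectively, with probability $1-o(1)$, uniformly in these $t$.*

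Let $\tilde X$ be a conditionally independent copy of $X$ given $Y$, and put $W=X-\tilde X\in V$. The word $W_{B_*}$ determines $W$ and has expected weight $o(d)$. Hence $\mathbf H(W)=o(d)$.

Conditioning on $W$ raises the expected relative entropy by at most $\mathbf H(W)$. So for uniform $t\in\Omega$, superadditivity gives
$$d\;\mathbb E_{t,W}\,\mathbf D\big(\mathrm{law}(X_t\mid W)\,\|\,\mu\big)\le\kappa+\mathbf H(W)=o(d).$$
The same holds for $\tilde X$.

Thus, with probability $1-o(1)$ over $(t,W)$, the conditional laws of $X_t$ and $\tilde X_t$ are both $\mu+o(1)$. These laws are translates of each other by $W_t$. Since $\mu(0)-\mu(a)=\rho$ for $a\neq0$, this forces $W_t=0$.

Therefore $\Pr[X_t\ne\tilde X_t]=o(1)$ on average over $t$. This probability bounds the error of the best predictor of $X_t$ from $Y$, so Markov's inequality gives the claim for $X$. The proof for $S$ is the same, with $(T,\nu)$ in place of $(Y,\mu)$. Call the coordinates in the claim *good*.

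**Step 2.** *For each good $t$ there is $s(t)\in B_*$ such that the events $S_t=0$ and $T_{s(t)}=0$ differ with probability $o(1)$, uniformly in $t$.*

Let $\phi$ and $\psi$ be the indicator of $0$, normalized to have mean $0$ and variance $1$ under $\mu$ and $\nu$ respectively. Consider the conditional expectation operator $P:L^2(\nu)\to L^2(\mu)$ given by
$$Pu(y)=\mathbb E[u(T_s)\mid Y_s=y]=\rho\,u(y)+\frac{1-\rho}{q}\sum_{a\in F}u(a).$$
Complete $1,\psi$ to an orthonormal basis of $L^2(\nu)$. The other basis vectors vanish at $0$ and have sum zero. The operator $P$ maps this basis to orthogonal vectors: $P1=1$, $P\psi=\theta\phi$, and the remaining images have norm $\theta'$, where
$$\theta=\rho\sqrt{\frac{\delta(1-\delta)}{\delta'(1-\delta')}},\qquad \theta'=\rho\sqrt{\frac{\delta}{\delta'}}.$$
We have $\theta'<\theta$ because $\delta'>\delta$. Also $\theta=\mathbb E\,\phi(Y_s)\psi(T_s)<1$, because $(Y_s,T_s)$ has full support. Both gaps are uniform on $K$.

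Consequently, on functions of mean zero, the largest singular value of $P^{\otimes B_*}$ is $\theta$. It is attained exactly on the span of the functions $\psi(T_s)$. All other singular values are at most $\max(\theta^2,\theta')$.

By Step 1 there are functions $f_1(Y)$ and $f_2(T)$, with values in the ranges of $\phi$ and $\psi$, that equal $\phi(X_t)$ and $\psi(S_t)$ with probability $1-o(1)$. By (2) and the independence of $X$ and $X'$, the law of $(X_t,S_t)$ is within $o(1)$ of that of $(Y_s,T_s)$. So $f_1$ and $f_2$ have mean $o(1)$ and norm $1+o(1)$, and $\mathbb Ef_1f_2=\theta+o(1)$.

It follows that $\|P^{\otimes B_*}f_2\|_2\ge\theta-o(1)$. The gap in the singular values gives
$$\|f_2-\Lambda\|_2=o(1),\qquad\text{where }\ \Lambda=\sum_s\alpha_s\psi(T_s),\quad \sum_s\alpha_s^2=1+o(1).$$

Since $\psi$ takes two values, $f_2^2=1+\omega f_2$ for a bounded constant $\omega$. The function $f_2$ is bounded, and $\|\Lambda\|_8=O(1)$ by Hoeffding's inequality. Hölder's inequality then gives $\|f_2-\Lambda\|_4=o(1)$. Hence
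$$\Lambda^2-\omega\Lambda-1=(\Lambda-f_2)(\Lambda+f_2-\omega)$$
has $L^2$ norm $o(1)$.

For $s\ne s'$, the coefficient of $\psi(T_s)\psi(T_{s'})$ in this function is $2\alpha_s\alpha_{s'}$. Thus $\sum_{s\ne s'}\alpha_s^2\alpha_{s'}^2=o(1)$, and some $s$ has $\alpha_s^2=1-o(1)$. For this $s$, we have $\psi(S_t)=\pm\psi(T_s)+o(1)$ in $L^2$.

The pairs $(X_t,Y_s)$ and $(X'_t,Y'_s)$ are independent and identically distributed, so $\Pr[S_t=T_s=0]\ge q^{-2}$. This excludes the minus sign and proves Step 2.

**Step 3.** *Construction of an invariant repetition code $M$.*

Define a $G$-invariant pseudometric on $\Omega$ by
$$\mathrm{dist}(t,u)=\min_{a\in F^*}\Pr[X_u\ne aX_t].$$

Suppose $s(t)=s(u)$. Step 2 gives $\Pr[X_t=X'_t,\ X_u\ne X'_u]=o(1)$. By (2), there is then a map $\pi:F\to F$ with $\Pr[X_u=\pi(a)\mid X_t=a]=1-o(1)$ for all $a$. Again by (2), $\pi(0)=0$ and $\pi$ is not identically zero. Invariance under $F^*$ gives $\pi(a)=a\pi(1)$. So every fibre of $t\mapsto s(t)$ has diameter at most some $\eta=o(1)$.

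Put $v=|\Omega|/d$. We claim that
$$\text{every set of diameter at most }\delta/2\text{ has at most }(1+o(1))v\text{ points.}\tag{3}$$

To see this, order $B$ and expand $\mathbf D(X_B\|\mu^B)$ by the chain rule. If $s\in B$ is within $\delta/2$ of an earlier point, then $X_s$ can be predicted from the earlier coordinates with probability at least $1-\delta/2$. All atoms of $\mu$ are at most $1-\delta$. By Pinsker's inequality, such an $s$ contributes at least $\delta^2/2$ to the chain rule.

Delete these points. By (1), on average at most $2\kappa/\delta^2$ are deleted. Translate the remaining set by a uniform element of $G$. The result contains each given point with probability at least
$$\frac1v-\frac{2\kappa}{\delta^2m}=\frac{1-o(1)}v,$$
and it meets any set of diameter at most $\delta/2$ at most once. This proves (3).

There are at most $d$ fibres. They cover $(1-o(1))dv$ points, and each has at most $(1+o(1))v$ points. So all but $o(|\Omega|)$ points lie in fibres of size $(1-o(1))v$. Such points occur in every orbit. By invariance, *every* closed ball of radius $\eta$ has at least $(1-o(1))v$ points.

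If $\mathrm{dist}(t,u)\le4\eta$, the balls of radius $\eta$ about $t$ and $u$ must intersect, by (3). Then $\mathrm{dist}(t,u)\le2\eta$. Hence
$$t\sim u\iff\mathrm{dist}(t,u)\le2\eta$$
is a $G$-invariant equivalence relation, and its classes have size $(1+o(1))v$.

Far enough along the sequence, all classes have the same size. For ideals this follows from transitivity. For subdirect $V$ it holds because $v\le2$ and the sizes are integers; the common size is then $1$ or $2$.

For $t\sim u$, let $a(t,u)$ be the scalar attaining $\mathrm{dist}(t,u)$. By (2), it is the only scalar with error $o(1)$. It is therefore $G$-invariant, and $a(t,u')=a(u,u')a(t,u)$ within each class. Thus
$$M=\{x\in F^\Omega:x_u=a(t,u)x_t\text{ whenever }t\sim u\}$$
is a submodule. Its dimension $L$ is the number of classes, so $L=(1+o(1))d$.

**Step 4.** *$M$ is a model and $\partial(V,M)=o(d)$.*

Put $V_1=V\cap M$, $j_1=L-\dim V_1$ and $j_2=d-\dim V_1$. Let $\bar X$ be the class of $X$ in $V/V_1$.

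The functionals $x_u-a(t,u)x_t$ have common kernel $V_1$ on $V$, so some $j_2$ of them determine $\bar X$. Each is nonzero at $X$ with probability at most $2\eta$. Hence
$$\mathbf H(\bar X)\le o(1)\,j_2.\tag{4}$$

Given $\bar X$, the word $X$ is determined by its values on an information set of $V_1$. By (1), (2) and (4),
$$(h+o(1))d=\mathbf H(X)\le o(1)j_2+(d-j_2)(h+o(1)).$$
So $j_2=o(d)$, and $j_1=L-d+j_2=o(d)$.

If $\Omega=G$, the classes are the right cosets of a subgroup $H$. The map $\chi=a(1,\cdot)$ is a homomorphism on $H$, and $M=M_{H,\chi}$.

Now let $V$ be subdirect. If the classes are singletons, then $M=R^2$. If some class of size $2$ meets both blocks, its translates cover $\Omega$ and $M$ is a graph. Otherwise the first projection of $M$ has dimension $m/2$. The first projection of $V$ then has dimension at most $m/2+j_2<m$, which is impossible.

**Step 5.** *The linear bound.*

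Let $Q$ contain one point from each class. Restriction identifies $M$ with $F^Q$, and $V_1$ with a subspace of codimension $j_1$. We claim that every coset of this subspace has $\mu^Q$-measure at most $q^{-j_1}e^{o(1)j_1}$.

Assume $j_1>0$, and let $D\subseteq F^Q$ be the dual of this subspace. Fourier inversion bounds the measure of a coset by $q^{-j_1}\sum_{y\in D}\rho^{\mathrm{wt}(y)}$.

The group $G$ acts on $F^Q\cong M$ by monomial matrices. Their inverse transposes preserve $D$ and induce the same permutations of $Q$. Each orbit on $Q$ has at least $L/2$ points. So a random translate $B'$ of an information set of $D$ contains each point with probability at most $2j_1/L$. Thus $\mathrm{wt}(y)\ge\frac{L}{2j_1}\mathbb E\,\mathrm{wt}(y_{B'})$. By Jensen's inequality and $j_1=o(L)$,
$$\sum_{y\in D}\rho^{\mathrm{wt}(y)}\le\big(1+(q-1)\rho^{L/(2j_1)}\big)^{j_1}=e^{o(1)j_1}.$$
This proves the claim.

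Given $\bar X$, the word $X_Q$ determines $X$ and lies in one such coset. A distribution supported on a set of $\mu^Q$-measure $p$ has relative entropy at least $-\ln p$ with respect to $\mu^Q$. Therefore
$$\sum_{t\in Q}\mathbb E[-\ln\mu(X_t)]-\mathbf H(X\mid\bar X)\ge j_1(\ln q-o(1)).$$

Average over all choices of $Q$. Since the classes have equal size, (1) shows that the left side becomes
$$L\ell-\mathbf H(X)+\mathbf H(\bar X)=(j_1-j_2)\ell+\kappa+\mathbf H(\bar X).$$
With (2) and (4), this gives
$$\kappa\ge j_1(\ln q-h-o(1))+j_2(h-o(1))\ge c\,\partial(V,M).$$
This is the required contradiction. ∎

## 4. Counting low-weight words

We first sharpen the balanced-code bound by a square-root factor.

**Lemma 6.** Let $V\subseteq F^\Omega$ be balanced of dimension $d\ge0$, and let $y>0$. Every coset of $V$ contains at most $C(1+d)^{-1/2}y^{-d/|\Omega|}$ words $x$ with $\mu(x)\ge y$.

*Proof.* Each Hamming sphere about $0$ in $F^d$ has $\mu^d$-measure at most $C(1+d)^{-1/2}$. Summing a geometric series of ratio $z$, we find that for every $y'>0$ at most $E/y'$ words of $F^d$ have $\mu(x)\ge y'$, where $E=C(1+d)^{-1/2}$.

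Let $U$ be uniform on a nonempty set $\mathcal S\subseteq F^d$. Then $\Pr[\mu(U)\ge e^uE/|\mathcal S|]\le e^{-u}$. Integrating over $u\ge0$ gives
$$|\mathcal S|\le E\exp\big(1-\mathbb E\ln\mu(U)\big).\tag{5}$$

Now let $x$ be uniform among the words to be counted, assuming there are any. By balance, some information set $B$ has $\mathbb E\ln\mu(x_B)\ge(d/|\Omega|)\ln y$. Restriction to $B$ is injective on the coset, so (5) gives the result. ∎

For $\Gamma\subseteq R^2$, regard the elements of $\Gamma^n$ as pairs $(x,x')$ of words in $R^n$.

**Lemma 7.** Let $n\ge2$ and $c_2=c_1/3$. In each part, let $j$ be the distance to the model given by Theorem 5.

1. If $I$ is an ideal of dimension $d\ge1$, the number of words in $I^n$ of weight at most $\delta N$ is at most
$$C(dn)^{-1/2}e^{hdn-c_2nj}.$$
2. If $\Gamma$ is subdirect of dimension $d$, the number of $(x,x')\in\Gamma^n$ with both weights at most $\delta N$ is at most
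$$CN^{-1/2}\big(1+(d-m)n\big)^{-1/2}e^{hdn-c_2nj}.$$

*Proof.* Put $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor\ge n/3$.

For part 1, fix the last $n_2$ blocks $u\in I^{n_2}$. Apply Lemma 6 to $I^{n_1}$ with $y=e^{-hN}/\mu(u)$. There are at most $C(dn)^{-1/2}e^{hdn}\mu(u)^{d/m}$ choices for the other blocks. Summing $\mu(u)^{d/m}$ over $u$ gives $Z(I)^{n_2}\le e^{-c_2nj}$.

For part 2, fix the last blocks $(u,u')\in\Gamma^{n_2}$. Put $y=e^{-hN}/\mu(u)$ and $y'=e^{-hN}/\mu(u')$. Choose the rest of $x$ in $R^{n_1}$. The rest of $x'$ then lies in a coset of $J^{n_1}$, where $J=\{a:(0,a)\in\Gamma\}$ is an ideal of dimension $d-m$. Two applications of Lemma 6 bound the number of choices by
$$CN^{-1/2}\big(1+(d-m)n\big)^{-1/2}\,y^{-1}(y')^{-(d-m)/m}.$$
The same bound holds with $y$ and $y'$ exchanged. Taking the geometric mean replaces the last two factors by
$$(yy')^{-d/(2m)}=e^{hdn}\big(\mu(u)\mu(u')\big)^{d/(2m)}.$$
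The sum of this over $(u,u')$ is $e^{hdn}Z(\Gamma)^{n_2}$, and Theorem 5 completes the proof. ∎

## 5. Proof of Theorem 1

Write $\beta=\beta(G)$. Choose the constant $c$ of the theorem small and $C$ large, so that
$$q^{\beta j}(1+nj)^2q^{|\gamma|nj}e^{-c_2nj}\le e^{-c_2nj/2}\quad(j\ge0),\qquad \sum_{j\ge1}q^{(\beta-k)j}\le\frac12.\tag{6}$$
This is possible because $n\geq C\beta$ and $k/n=g_q(\delta)+\gamma$ is bounded below. The bound defining $\beta$ also applies to ideals, through $I\mapsto I\oplus0$.

For $b\in R^k$, put $I_b=\sum_ib_iR$ and $d_b=\dim I_b$. The word $bA$ is uniform on $I_b^n$.

### Proof of (a)

Let $\mathcal B$ be the set of nonzero $b$ with $\mathrm{wt}(bA)\le\delta N$. The event in (a) is $\mathcal B\ne\emptyset$. The set $\mathcal B$ is invariant under left multiplication by $G$, and $d_{gb}=d_b$.

Consider the matrix over $F$ with rows $gb$, for $g\in G$. Its entry in row $g$ and column $(i,g')$ is the coefficient of $g^{-1}$ in $b_i(g')^{-1}$. Its column rank is therefore $d_b$, so the orbit of $b$ has at least $d_b$ elements. Thus $\mathcal B\ne\emptyset$ implies $\sum_{b\in\mathcal B}1/d_b\ge1$.

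An ideal $I$ of dimension $d$ equals $I_b$ for at most $q^{kd}$ vectors $b$. Markov's inequality and Lemma 7(1) give
$$\Pr[\mathcal B\ne\emptyset]\le C\sum_{I\ne0}\lambda_{\dim I}\,e^{-c_2nj(I)},$$
where $j(I)$ is the distance from $I$ to its model.

If this model has dimension $L$ and $j=j(I)$, then $|L-d|\le j$. Hence $\lambda_d\le(1+j)^{3/2}q^{|\gamma|nj}\lambda_L$. At most $q^{\beta j}$ ideals lie at distance $j$ from a given model. By (6), the ideals assigned to $M_{H,\chi}$ contribute at most $C\lambda_{[G:H]}$ in total. This proves (a).

### Proof of (b)

Let $w=\lfloor\delta N\rfloor$, which is at least $2$ when $C$ is large. Let $\sigma_i$ be the uniform distribution on the words of weight $i$ in $F^N$. Put
$$\sigma=\tfrac12(\sigma_w+\sigma_{w-1}),\qquad \varphi=q^N\sigma.$$
Both spheres have $\mu^N$-measure at least $c/\sqrt N$, so $\sigma(x)\le C\sqrt Ne^{-hN}$ for all $x$.

Let $\mathcal U=\{b:I_b=R\}$. A union bound over proper ideals, with (6), gives $|\mathcal U|\ge q^{km}/2$. Put
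$$\Phi=\frac1{|\mathcal U|}\sum_{b\in\mathcal U}\varphi(bA).$$
Then $\mathbb E\Phi=1$, and $\Phi>0$ implies $\Delta\le\delta$.

For $b,b'\in\mathcal U$, the module $\Gamma=\sum_i(b_i,b'_i)R$ is subdirect, and $(bA,b'A)$ is uniform on $\Gamma^n$. Let $s=2m-\dim\Gamma$, and let $E_\Gamma$ be the average of $\varphi(x)\varphi(x')$ over $\Gamma^n$. At most $q^{k(2m-s)}$ pairs $(b,b')$ give the same $\Gamma$. Chebyshev's inequality yields
$$\Pr[\Delta>\delta]\le\operatorname{Var}\Phi\le4\sum_{\Gamma\text{ subdirect}}q^{-ks}\max(E_\Gamma-1,0).\tag{7}$$
The term with $s=0$ vanishes. By Lemma 7(2),
$$q^{-ks}E_\Gamma\le C\Big(\frac{N}{1+(m-s)n}\Big)^{1/2}q^{-\gamma ns}e^{-c_2nj},\tag{8}$$
where $j$ is the distance from $\Gamma$ to its model. We split the remaining terms of (7) into three cases. The small constant $c_3\le1$ is chosen in Case 3.

*Case 1: the model is a graph.* Then $m-s\le j$, so (8) is at most $C\sqrt Nq^{-\gamma N}q^{|\gamma|nj}e^{-c_2nj}$. There are $(q-1)m$ graphs. By (6), these terms total at most
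$$Cm\sqrt Nq^{-\gamma N}=C/\lambda_m.$$

*Case 2: the model is $R^2$ and $s>c_3\sqrt{m/n}$.* Here $j=s$, and $N/(1+(m-s)n)\le1+ns$. Also $ns\ge\max(n,c_3\sqrt N)$. By (6) and (8), these terms total at most $Ce^{-c(n+\sqrt N)}$.

*Case 3: the model is $R^2$ and $1\le s\le c_3\sqrt{m/n}$.* Fourier inversion gives
$$E_\Gamma=\sum_{(a,a')\in(\Gamma^\perp)^n}\hat\sigma(a)\hat\sigma(a'),$$
where $\hat\sigma(0)=1$ and $|\hat\sigma|\le1$. By the generating function of the Krawtchouk polynomials [5],
$$\hat\sigma_i(a)=\frac{[\zeta^i]\,(1-\zeta)^{\mathrm{wt}(a)}(1+(q-1)\zeta)^{N-\mathrm{wt}(a)}}{\binom Ni(q-1)^i}.$$
For $i\in\{w-1,w\}$, the denominator is at least $cN^{-1/2}z^{-i}(1+(q-1)z)^N$. Cauchy's estimate on $|\zeta|=z$ therefore gives $|\hat\sigma(a)|\le C\sqrt N\tau^{u(a)}$, with $\tau<1$ and $u(a)$ as follows.

- For $q>2$, take $u(a)=\mathrm{wt}(a)$ and $\tau=(1+z)/(1+(q-1)z)$.
- For $q=2$, take $u(a)=\min(\mathrm{wt}(a),\mathrm{wt}(a-\mathbf 1))$ and $\tau=(1+z^2)/(1+z)^2$. Here $\mathbf 1$ is the all-ones word, and we used $|1-\zeta^2|\le1+z^2$. In this case we also have $\hat\sigma(\mathbf 1)=0$.

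Let $(a,a')\in(\Gamma^\perp)^n$ be nonzero. Then $a\ne0$, because $\Gamma$ is subdirect. Let $J$ be the first projection of $\Gamma^\perp$. Both $a$ and $a-\mathbf 1$ lie in $(J+F\mathbf 1)^n$. The ideal $J+F\mathbf 1$ has dimension at most $2s$, so its nonzero words have weight at least $m/(2s)$.

Thus either $\hat\sigma(a)=0$ or $u(a)\ge m/(2s)$. For sufficiently small $c_3$,
$$E_\Gamma-1\le C\sqrt N\,q^{sn}\tau^{m/(2s)}\le C\sqrt N\,q^{c_3\sqrt N}\tau^{\sqrt N/(2c_3)}\le Ce^{-\sqrt N}.$$
This case occurs only if $n\le\sqrt N$. By (6), the sum of $q^{-ks}$ over these $\Gamma$ is at most $1/2$. So these terms total at most $Ce^{-(n+\sqrt N)/2}$.

Adding the three cases proves (b). ∎

## 6. The corollaries and their sharpness

**Proof of Corollary 2.** Choose $K$ with $g_q^{-1}([\varepsilon,1-\varepsilon])$ in its interior. Since $\beta(G)\le5$, Theorem 1 applies for $n\geq n_0$. For each $L$, a cyclic group has at most $q-1$ pairs $(H,\chi)$ with $[G:H]=L$.

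At $\delta=\delta_*$ we have $\lambda_L=n^{-1/2}L^{-3/2}$. Summing over $L$ in (a) proves part 1. For part 2, we may assume that $\eta$ is small and apply (b) at $\delta_*+\eta$.

For part 3, Taylor's formula at $\delta=w_*/N$ gives
$$\gamma N\ln q=\ln(m\sqrt N)+O\big((\ln N)^2/N\big).$$
So $\lambda_m$ lies between two positive constants there. The derivative of $h_q$ is bounded below on $K$. Hence, for $0\le u\le cN$,
$$\lambda_m\ge ce^{cu}\ \text{ at }\delta=\frac{w_*+u}N,\qquad \lambda_m\le Ce^{-cu}\ \text{ at }\delta=\frac{w_*-u}N.$$
The upper tail now follows from (b).

For the lower tail, take $\delta=(w_*-u)/N$, so that $q^{\gamma N}\le Cm^{3/2}n^{1/2}$. For $L=m/a$ with an integer $a\ge2$,
$$\lambda_L\le C\,\frac{\big((aL)^{3/2}n^{1/2}\big)^{1/a}}{L^{3/2}n^{1/2}}\le Cn^{-1/4}L^{-3/2+3/(2a)}.$$
The exponent of $L$ is negative for $a=2,3$, and at most $-9/8$ for $a\ge4$. These terms therefore sum to at most $Cn^{-1/4}$, and (a) gives the lower tail. For $u>cN$, use the bound at $u=cN$ together with $e^{-cN}\le Cn^{-1/4}$.

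For part 4, take $u$ and $n_0$ to be large constants. By parts 1 and 3, some $C_A$ has dimension $km$ and $N\Delta\ge w_*-u$. By Stirling's formula,
$$\mathrm{Vol}(N\Delta-1)\ge cN^{-1/2}q^{Nh_q(w_*/N)}\ge c\,m\,q^{N-km}.\qquad∎$$

**Proof of Corollary 3.** For part 1, monotonicity in $\delta$ lets us assume that $r-g_q(\delta)$ is small and nonzero.

Suppose it is negative. The models of dimension $L$ lie at distance $L$ from $0$, so there are at most $q^{\beta L}$ of them. The bound in (a) is then at most $C\sum_{L\ge1}q^{(\beta+\gamma n)L}$, which is exponentially small in $n$. If $r-g_q(\delta)$ is positive, then $1/\lambda_m\le N^{3/2}q^{-\gamma N}$, and the bound in (b) is exponentially small in $n$.

For part 2, $m$ is eventually coprime to $q(q-1)$. Then $\beta(G)\le5t$ and every $\chi$ is trivial. A subgroup of index $L$ contains the subgroup $G^L$ of $L$-th powers. It is determined by $t$ elements of $G/G^L$, a group of order at most $L^t$. So there are at most $L^{t^2}$ such subgroups.

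We may assume that $\eta$ is small. Apply (a) at $\delta_*-\eta$, where $\gamma<0$ is fixed. The term $H=G$ is at most $n^{-1/2}$. If $p$ is the least prime factor of $m$, the other terms total at most $\sum_{L\ge p}L^{t^2}q^{\gamma nL}=o(1)$. The upper tail tends to zero by (b). ∎

**Sharpness.** Suppose that $G$ has exactly $T$ homomorphisms $\chi:G\to F^*$. Extend them linearly to $R$. They are linearly independent, so the matrices $\chi(A)\in F^{k\times n}$ are independent and uniform.

For $v\in F^k$, the message $\big(\sum_g\chi(g)^{-1}g\big)v$ gives a codeword with the same relative weight as $v\chi(A)$. Let $\chi$ vary, and let $v$ range over nonzero vectors up to scalars. The events $0<\mathrm{wt}(v\chi(A))\le\delta n$ are pairwise independent. For $n\geq C$, their probabilities sum to at least $cT\lambda_1$. The second moment inequality gives
$$\Pr[\Delta\le\delta]\ge\frac{cT\lambda_1}{1+cT\lambda_1}.$$

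At $\delta=\delta_*$ this is at least $cn^{-1/2}$ for every group. So the failure probability in Corollary 2(1) has the optimal order.

Finally, take $q$ odd and $G_n=(\mathbb Z/2)^{\lfloor\alpha n\rfloor-4}$, so that $\beta(G_n)\le\alpha n$ and $T=|G_n|$. Then $\Pr[\Delta\le\delta]\to1$ whenever
$$g_q(\delta)-\alpha\log_q2<r<g_q(\delta).$$
So the GV threshold can fail when $\beta(G_n)$ is allowed to be any fixed positive multiple of $n$.
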